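\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
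\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{\normalsize\textbf{A SHORT PROOF OF THE NEAR-CRITICAL BOUNDS FOR\\
GAUSSIAN FREE FIELD PERCOLATION ON CABLE SYSTEMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Drewitz, Pr\'evost and Rodriguez on the excursion sets of the Gaussian free field on a transient cable system: the law of the cluster capacity, and the bounds on the truncated one-arm and two-point functions which identify the correlation length. The difficult part is the lower bounds. We obtain them from the Cauchy--Schwarz inequality, applied to one connection event at the three levels $-a$, $0$ and $a$. Random interlacements and local uniqueness estimates are not used, and the volume growth assumption is removed.
\end{abstract}

\section{Introduction}

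Level-set percolation of the Gaussian free field on a cable system is one of the few models whose near-critical behavior is understood in dimension three. Its correlation length was identified by Drewitz, Pr\'evost and Rodriguez in \cite{DPR}. The main results of that article are its Theorems~1.1 and~1.4, and the bulk of its proofs is devoted to the lower bounds in the latter. The purpose of this note is to prove both theorems in full by a much shorter route.

We begin with the setting. Let $\G=(G,\lambda)$ be a countably infinite, connected, locally finite and transient weighted graph, with a distinguished vertex $0$. Its cable system $\tG$ has a segment of length $1/(2\lambda_{x,y})$ in place of each edge $\{x,y\}$. We write $X$ for the Brownian motion on $\tG$, $P_x$ for its law and $g$ for its Green function. Under $\P$, the free field $\phi$ is the continuous centered Gaussian field on $\tG$ with covariance $g$. For $a\in\R$, let
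\begin{equation}
\tK^a=\text{the component of $0$ in }\{x\in\tG:\phi_x\geq a\},\qquad \K^a=\tK^a\cap G,
\end{equation}
both empty if $\phi_0<a$. The cluster is called bounded if $\K^a$ is finite. Let $\Phi(a)=\P(\phi_0\leq a)$, and let $\capa(\cdot)$ denote capacity, see Section~\ref{S:cap}.

\begin{The}[{\cite[Theorem 1.1]{DPR}}]\label{T:cap}
For all $a\in\R$ and $u\geq0$,
\begin{equation}\label{eq:law1}
\E\big[e^{-u\capa(\tK^a)}1\{\emptyset\neq\tK^a\textnormal{ bounded}\}\big]=\P\big(\emptyset\neq\tK^{\sqrt{2u+a^2}}\textnormal{ bounded}\big).
\end{equation}
If $\tK^0$ is a.s.\ bounded, then moreover
\begin{equation}\label{eq:law2}
\E\big[e^{-u\capa(\tK^a)}1\{\tK^a\textnormal{ bounded}\}\big]=\Phi(a)+1-\Phi\big(\sqrt{2u+a^2}\big).
\end{equation}
\end{The}

For the second theorem, fix a metric $d$ on $G$ whose balls $B(x,r)=\{y\in G:d(x,y)\leq r\}$ are finite, and let $\dgr$ be the graph distance. The two basic assumptions are that, for some $\nu>0$,
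\begin{gather}
c\leq g(x,x)\leq C\quad\text{and}\quad c\,d(x,y)^{-\nu}\leq g(x,y)\leq C\,d(x,y)^{-\nu}\quad\text{for all }x\neq y\in G,\tag{$G_\nu$}\label{G}\\
\textstyle\lambda_{x,y}\geq c\sum_z\lambda_{x,z}\quad\text{for all neighbors }x,y\in G.\tag{$p_0$}\label{p0}
\end{gather}
One of the statements also requires that
\begin{equation}\label{geo}
\begin{array}{l}
\text{some infinite $\dgr$-geodesic $(y_k)_{k\geq0}$ with $y_0=0$ satisfies}\\
\dgr(y_j,y_k)\leq C_0\,d(y_j,y_k)\text{ for all }j,k\geq0.
\end{array}
\end{equation}
All three conditions hold on $\Z^3$, with $\nu=1$. With $\rad(A)=\sup_{x\in A}d(0,x)$ and $\rad(\emptyset)=0$, the truncated one-arm and two-point functions are
\[
\psi(a,r)=\P\big(r\leq\rad(\K^a)<\infty\big),\qquad \tau_a^{\tr}(0,x)=\P\big(x\in\K^a,\ \K^a\text{ bounded}\big).
\]
Finally, set $\xi=\xi(a)=|a|^{-2/\nu}$, with $\xi(0)=\infty$, and for $s\geq0$,
\begin{equation}
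f(s)=\begin{cases}s^\nu,&\text{if }\nu<1,\\ s/\log(s\vee2),&\text{if }\nu=1,\\ s,&\text{if }\nu>1.\end{cases}
\end{equation}

\begin{The}[under \eqref{G} and \eqref{p0}]\label{T:main}
Let $a\in\R$ and $r\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $\nu<1$, then
\begin{equation}\label{eq:main1}
c\,\psi(0,r)e^{-C(r/\xi)^\nu}\leq\psi(a,r)\leq\psi(0,r)e^{-c(r/\xi)^\nu}.
\end{equation}
\item If $\nu\geq1$, then
\begin{equation}\label{eq:main2}
\psi(a,r)\leq\psi(0,r)\times\begin{cases}\exp\big\{-c\,\frac{r/\xi}{\log(r\vee2)}\big\},&\text{if }\nu=1,\\[0.3em] \exp\{-c\,a^2r\},&\text{if }\nu>1.\end{cases}
\end{equation}
If $\nu=1$, $|a|\leq1$ and \eqref{geo} holds, then for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:main3}
\psi(a,r)\geq c(\varepsilon)\,\psi(0,r)\exp\Big\{-C\frac{r/\xi}{\log((r/\xi)\vee2)}\Big\}\quad\text{if }\ \frac r\xi\notin\big(1,(\log\xi)^\varepsilon\big).
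\end{equation}
The restriction on $r/\xi$ can be dropped when $\sup_{t\geq1}t^{1/2}\psi(0,t)<\infty$.
\item Let $x\in G$ with $d(0,x)=r$. Then \eqref{eq:main1} and \eqref{eq:main2} hold with $\tau_a^{\tr}(0,x)$ and $\tau_0^{\tr}(0,x)$ in place of $\psi(a,r)$ and $\psi(0,r)$. If $\nu\geq1$, $|a|\leq1$ and $d=\dgr$, then
\begin{equation}\label{eq:main4}
\tau_a^{\tr}(0,x)\geq c\,\tau_0^{\tr}(0,x)\,e^{-Cf(r/\xi)}.
\end{equation}
\end{enumerate}
\end{The}

Theorem~\ref{T:main} contains \cite[Theorem~1.4]{DPR} and is somewhat stronger. In that reference, \eqref{eq:main3} is stated for one value of $\varepsilon$, and \eqref{eq:main4} for $\nu=1$ and $r\geq\xi(\log\xi)^\varepsilon$. Moreover, \eqref{eq:main3} and all lower bounds on $\tau_a^{\tr}$ are obtained there for small $|a|$, under the additional assumption $(V_\alpha)$ that balls of radius $r$ have volume of order $r^\alpha$.

Let us recall how the lower bounds for $\nu=1$, and those for $\tau_a^{\tr}$, are proved in \cite{DPR}. The cluster of $0$ is first explored up to scale $\xi$. In the unexplored region, the field is then raised along a tube until it becomes supercritical, following an idea of Goswami, Rodriguez and Severo \cite{GRS}. The cost of this shift is estimated by the relative entropy inequality, as in \cite{BDZ}, which is efficient only if the shifted field crosses the tube with probability of order one. The crossing is therefore built from random interlacements. This takes a local uniqueness theorem at scale $\xi$, and a further construction to attach the interlacements to the explored set. The later lower bounds on $\psi(a,r)$ and $\tau_a^{\tr}$ in \cite{DPRarm,DPRone} come from inserting better critical estimates into the outcome of this argument. We know of no other proof.

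Our starting point is that the crossing does not have to be likely. Let $p(b)$ be the probability that $\{\phi\geq b\}$ connects $0$ to a given target inside a finite set $U$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:three}
p(a)\,p(-a)\geq p(0)^2\,e^{-a^2\capa(U)}.
\end{equation}
To bound $p(a)$ from below for $a>0$, one thus needs a lower bound at the critical level, where the signs of the field are independent, and an \emph{upper} bound at the supercritical level, for which the tube can be ignored. Both are easy. Consider for instance the two-point function when $\nu=1$, and let $U$ be a tube of length $r$ and width $r/n$, with $n\geq2$. We will see that
\[
p(0)\geq e^{-Cn}r^{-1},\qquad p(-a)\leq C(r^{-1}+a^2),\qquad\capa(U)\leq Cr/\log n.
\]
Taking $n$ of order $1+\sqrt{r/\xi}$ in \eqref{eq:three} yields \eqref{eq:main4}, including the critical prefactor. In the proof of Theorem~\ref{T:main}, this argument takes the place of Sections~5--7, the first part of Section~8 and the appendix of \cite{DPR}. We do not reprove the local uniqueness theorem or Theorem~1.7 of that article.

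The inequality \eqref{eq:three} is just the log-convexity of a Laplace transform; our contribution is its use in this problem. The other ingredients have the following origins. Sections~\ref{S:cap} and~\ref{S:UB} are an integrated form of the differential formulas of \cite[Sections~2--4]{DPR}, and we claim no new idea there. Related computations appear in \cite{LW,DW}, and another proof of \eqref{eq:law2} is given in \cite{DPRcap}. The sign arguments in Section~\ref{S:lemmas} adapt Lupu's proof of his two-point formula \cite[Proposition~5.2]{Lupu}. Comparison with a killed field is a common device, used for instance for critical one-arm bounds in \cite{RSZ}. No result of \cite{DPR} or of its sequels enters the proofs. Besides textbook facts on Gaussian variables and potential theory, we use the strong Markov property of $\phi$ and two consequences of Lupu's coupling, stated as (M), (L1) and (L2) below.

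The note is arranged as follows. Section~\ref{S:cap} proves a change-of-level formula and Theorem~\ref{T:cap}. The upper bounds follow in Section~\ref{S:UB}. Section~\ref{S:LB} derives the lower bounds from \eqref{eq:three} and two lemmas, which are proved in Section~\ref{S:lemmas}. Section~\ref{S:end} concludes.

Constants $c,C\in(0,\infty)$ may change from line to line. Unless indicated otherwise, they depend only on $\nu$ and on the constants in the assumptions in force.

\section{Change of level and cluster capacity}\label{S:cap}

In this section $\G$ is only assumed to be transient. For closed $K\subset\tG$, let $H_K$ be the entrance time of $X$ in $K$. The Green function of $X$ killed on $K$ is
\begin{equation}\label{eq:killed}
g^K(x,y)=g(x,y)-E_x\big[g(X_{H_K},y)1\{H_K<\infty\}\big].
\end{equation}
If $K$ is compact with finitely many components, its equilibrium measure $e_K$ is a finitely supported measure on $K$ which satisfies
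\begin{equation}\label{eq:pot}
h_K(x):=P_x(H_K<\infty)=\sum_yg(x,y)e_K(y),\quad x\in\tG,
\end{equation}
and $\capa(K)$ is its total mass. Write $\langle\mu,h\rangle=\int h\,d\mu$. By \eqref{eq:pot} and the symmetry of $g$,
\begin{equation}\label{eq:sweep}
\langle e_{K'},h_K\rangle=\langle e_K,h_{K'}\rangle=\capa(K)\quad\text{whenever $h_{K'}=1$ on $K$.}
\end{equation}
In particular, capacity is monotone.

For finite $U\subset G$, let $\tU$ be the union of $U$ and of the cables with both endpoints in $U$, and let $\partial U$ be the set of vertices of $U$ with a neighbor outside $U$. Then $\partial U$ is the boundary of $\tU$ in $\tG$, it carries $e_U$, and $h_U=1$ on $\tU$. By \eqref{eq:pot}, the variable $M_U=\langle e_U,\phi\rangle$ satisfies $\Cov(M_U,\phi_x)=h_U(x)$ and $\Var(M_U)=\capa(U)$. The Cameron--Martin formula \cite[Theorem~14.1]{Janson} therefore gives, for every $a\in\R$ and every measurable $J\geq0$ depending only on the field in $\tU$,
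\begin{equation}\label{eq:CM}
\E[J(\phi-a)]=\E[J(\phi)Z_a],\quad\text{where }Z_a=\exp\Big\{-aM_U-\frac{a^2}2\capa(U)\Big\}.
\end{equation}
The strong Markov property reads as follows, see \cite[(1.19)]{Sz}.
\begin{itemize}
\item[(M)] Let $K$ be a random compact connected subset of $\tG$ such that $\{K\subset O\}\in\sigma(\phi_x,x\in O)$ for every open $O$. Then, given $K$ and $\phi|_K$, the field $\phi$ is Gaussian with mean $h_K^\phi(x)=E_x[\phi_{X_{H_K}}1\{H_K<\infty\}]$ and covariance $g^K$.
\end{itemize}
For finite $U\ni0$, this applies to the component $K_U$ of $0$ in $\{0\}\cup\{x\in\tU:\phi_x\geq0\}$.

\begin{Prop}\label{P:tilt}
For all $a\in\R$ and measurable $F\geq0$ with $F(\emptyset)=0$,
\begin{equation}\label{eq:tilt}
\E\big[F(\tK^a)1\{\tK^a\textnormal{ bounded}\}\big]=\E\big[F(\tK^0)e^{-\frac{a^2}2\capa(\tK^0)}1\{\tK^0\textnormal{ bounded}\}\big].
\end{equation}
Moreover, for all $a>0$ and finite $U\ni0$,
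\begin{equation}\label{eq:tiltU}
\E\big[\big(1-e^{-\frac{a^2}2\capa(K_U)}\big)1\{\phi_0\geq0\}\big]\leq\P(0\leq\phi_0<a).
\end{equation}
\end{Prop}

\begin{proof}
Let $K=K_U$. By \eqref{eq:killed} and \eqref{eq:pot}, $\sum_yg^K(\cdot,y)e_U(y)=h_U-h_K$. Hence, by (M) and \eqref{eq:sweep}, $M_U$ is conditionally Gaussian with mean $m=\langle e_U,h_K^\phi\rangle$ and variance $\capa(U)-\capa(K)$. It follows that
\begin{equation}\label{eq:cond}
\E\big[Z_a\,\big|\,K,\phi|_K\big]=\exp\Big\{-am-\frac{a^2}2\capa(K)\Big\}.
\end{equation}
On $\{\phi_0\geq0\}$ one has $m\geq0$. For $a>0$, \eqref{eq:CM} with $J=1\{\phi_0\geq0\}$ thus gives $\P(\phi_0\geq a)\leq\E[e^{-a^2\capa(K)/2}1\{\phi_0\geq0\}]$, which is \eqref{eq:tiltU}.

Now take $J=F(K)1\{\phi_0\geq0,\,K\cap\partial U=\emptyset\}$. On the event in the indicator, $K=\tK^0$ and $\phi$ vanishes on the boundary of $K$. Since $X$ started from $\partial U$ can only enter $K$ through that boundary, $m=0$ on this event. So \eqref{eq:CM} and \eqref{eq:cond} give
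\[
\E\big[F(\tK^a)1\{\tK^a\subset\tU\setminus\partial U\}\big]=\E\big[F(\tK^0)e^{-\frac{a^2}2\capa(\tK^0)}1\{\tK^0\subset\tU\setminus\partial U\}\big].
\]
Letting $U\uparrow G$ proves \eqref{eq:tilt}, by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
By \eqref{eq:tilt}, both sides of \eqref{eq:law1} are equal to
\[
\E\big[e^{-(u+a^2/2)\capa(\tK^0)}1\{\emptyset\neq\tK^0\text{ bounded}\}\big].
\]
If $\tK^0$ is a.s.\ bounded, then so is its subset $\tK^{\sqrt{2u+a^2}}$, and the right-hand side of \eqref{eq:law1} is $1-\Phi(\sqrt{2u+a^2})$. Adding $\P(\tK^a=\emptyset)=\Phi(a)$ gives \eqref{eq:law2}.
\end{proof}

\section{Connectivity upper bounds}\label{S:UB}

From now on, \eqref{G} and \eqref{p0} are in force. Since $g(x,y)=P_x(H_{\{y\}}<\infty)g(y,y)\leq C$, we have
\begin{equation}\label{eq:green}
c\,(1\vee d(x,y))^{-\nu}\leq g(x,y)\leq C\,(1\vee d(x,y))^{-\nu}\quad\text{for all }x,y\in G.
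\end{equation}
For neighbors $x,y$, the same identity and \eqref{p0} give $g(x,y)\geq c$. Hence there is a constant $D\geq1$ such that $d(x,y)\leq D$ for all neighbors $x,y$. The function $f$ enters through the elementary bounds
\begin{equation}\label{eq:sum}
c\,\frac n{f(n)}\leq\sum_{k=1}^nk^{-\nu}\leq C\frac n{f(n)},\quad n\geq1.
\end{equation}
The next lemma is standard, cf.\ \cite[Section~3]{DPRgeo}. We include its proof for completeness.

\begin{Lem}\label{L:cap}
For all $x\in G$ and $\ell>0$,
\begin{equation}\label{eq:ball}
\capa(B(x,\ell))\geq c\,\ell^\nu.
\end{equation}
If $\pi\subset G$ is a nearest-neighbor path from $0$ to a vertex at distance at least $r\geq1$, then
\begin{equation}\label{eq:path}
\capa(\pi)\geq cf(r).
\end{equation}
\end{Lem}

\begin{proof}
Let $B=B(x,\ell)$. Every $y\in\partial B$ has $d(x,y)>\ell-D$, hence $1\vee d(x,y)\geq\ell/(2D)$. By \eqref{eq:pot} and \eqref{eq:green}, $1=h_B(x)\leq C\ell^{-\nu}\capa(B)$.

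For \eqref{eq:path}, let $n=\lfloor r/(2D)\rfloor+1$. For $0\leq k<n$, let $z_k$ be the first vertex of $\pi$ with $d(0,z_k)\geq2kD$. Then $d(0,z_k)\leq(2k+1)D$, so that $d(z_j,z_k)\geq|j-k|$. With $W=\{z_0,\dots,z_{n-1}\}$,
\[
n=\sum_kh_W(z_k)=\sum_je_W(z_j)\sum_kg(z_k,z_j)\leq C\capa(W)\frac n{f(n)}.
\]
Thus $\capa(\pi)\geq\capa(W)\geq cf(n)\geq cf(r)$.
\end{proof}

\begin{Prop}\label{P:UB}
The cluster $\tK^0$ is a.s.\ bounded, and $\psi(a,r)$ and $\tau_a^{\tr}(0,x)$ are even in $a$. For all $a\in\R$ and $r\geq1$,
\begin{align}
\psi(0,r)&\leq Cf(r)^{-1/2},\label{eq:UB0}\\
\psi(a,r)&\leq\psi(0,r)e^{-ca^2f(r)},\label{eq:UBpsi}\\
\tau_a^{\tr}(0,x)&\leq\tau_0^{\tr}(0,x)e^{-ca^2f(r)}\quad\text{if }d(0,x)=r,\label{eq:UBtau}\\
\P\big(\rad(\K^a)\geq r\big)&\leq\psi(0,r)+C|a|.\label{eq:UBsuper}
\end{align}
\end{Prop}

\begin{proof}
Let $U=B(0,r+D)$. If $\rad(\K^0)\geq r$, then $K_U$ contains a path as in \eqref{eq:path}, so $\capa(K_U)\geq cf(r)$. Applying \eqref{eq:tiltU} with $a=f(r)^{-1/2}$ gives $\P(\rad(\K^0)\geq r)\leq Cf(r)^{-1/2}$. This proves \eqref{eq:UB0} and, letting $r\to\infty$, the boundedness of $\tK^0$.

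Next, apply \eqref{eq:tilt} with $F(K)=1\{\rad(K\cap G)\geq r\}$ and with $F(K)=1\{x\in K\}$. The right-hand side is even in $a$, and $\capa(\tK^0)\geq cf(r)$ whenever $F(\tK^0)=1$. This gives evenness, \eqref{eq:UBpsi} and \eqref{eq:UBtau}. Finally, \eqref{eq:law2} with $u=0$ shows that $\K^a$ is unbounded with probability $\Phi(|a|)-\Phi(a)\leq C|a|$. Together with \eqref{eq:UBpsi}, this gives \eqref{eq:UBsuper}.
\end{proof}

\section{Connectivity lower bounds}\label{S:LB}

All the lower bounds in Theorem~\ref{T:main} will be read off from the following result, in which
\[
q(r)=r^{\nu/2}\psi(0,r).
\]

\begin{Prop}[under \eqref{G} and \eqref{p0}]\label{P:LB}
Let $a\in\R$, $r\geq1$ and $s=r/\xi(a)$. In the statements on $\tau_a^{\tr}$, let $d(0,x)=r$. Then $q(r)\geq c$ and
\begin{equation}\label{eq:LB1}
\psi(a,r)\geq c\,\psi(0,r)e^{-Cs^\nu},\qquad\tau_a^{\tr}(0,x)\geq c\,\tau_0^{\tr}(0,x)e^{-Cs^\nu}.
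\end{equation}
If $\nu\geq1$ and $|a|\leq1$, then
\begin{align}
\psi(a,r)&\geq c\,q(r)^{-2}\psi(0,r)e^{-Cf(s)}&&\text{if \eqref{geo} holds},\label{eq:LB2}\\
\tau_a^{\tr}(0,x)&\geq c\,\tau_0^{\tr}(0,x)e^{-Cf(s)}&&\text{if }d=\dgr.\label{eq:LB3}
\end{align}
\end{Prop}

Given a finite set $U\subset G$ containing $0$ and a target $S\subset U$, define
\begin{equation}
A_b=\big\{0\text{ is connected to $S$ in }\tU\cap\{\phi\geq b\}\big\},\qquad p(b)=\P(A_b),\qquad b\in\R.
\end{equation}

\begin{proof}[Proof of \eqref{eq:three}]
By \eqref{eq:CM}, $p(\pm a)=\E[1_{A_0}Z_{\pm a}]$. As $Z_aZ_{-a}=e^{-a^2\capa(U)}$, the Cauchy--Schwarz inequality gives
\[
p(a)\,p(-a)\geq\E\big[1_{A_0}(Z_aZ_{-a})^{1/2}\big]^2=p(0)^2e^{-a^2\capa(U)}.\qedhere
\]
\end{proof}

We will use \eqref{eq:three} for the following sets $U$. Let $n\geq1$ be an integer and $\ell\geq1$. An \emph{$(n,\ell)$-tube from $0$ to $x$} is a set
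\begin{equation}\label{eq:tube}
U=\bigcup_{i=0}^nB(x_i,L\ell),\quad\text{where }x_0=0,\ x_n=x\text{ and }d(x_{i-1},x_i)\leq\ell\text{ for }1\leq i\leq n.
\end{equation}
Here $L\geq2$ is a constant, fixed in \eqref{eq:local} below. The next two lemmas, together with \eqref{eq:UBsuper}, control the terms of \eqref{eq:three}. They are proved in Section~\ref{S:lemmas}.

\begin{Lem}\label{L:tube}
Let $U$ be an $(n,\ell)$-tube from $0$ to $x$. Then
\begin{equation}\label{eq:captube}
\capa(U)\leq C\ell^\nu f(n),
\end{equation}
and for every target $S\subset U$ and every non-empty $S'\subset S\cap B(x,\ell)$,
\begin{equation}\label{eq:cross}
p(0)\geq e^{-Cn}\ell^{-\nu}\capa(S')^{1/2}.
\end{equation}
\end{Lem}

\begin{Lem}\label{L:super}
Let $U\subset G$ be finite and contain $0$ and $x\neq0$, and let $S=\{x\}$. Then for all $a\geq0$,
\begin{equation}\label{eq:super}
p(-a)\leq C\big(g(0,x)+a^2\big).
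\end{equation}
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{P:LB}]
By evenness we may assume $a>0$; the case $a=0$ is trivial once $q(r)\geq c$ is known. Then $\K^a\subset\K^0$ is a.s.\ bounded, so the truncation in $\psi(a,r)$ and $\tau_a^{\tr}(0,x)$ can be ignored. Note that $a^2=s^\nu r^{-\nu}$.

\smallskip\noindent\emph{Choice of the tube.} For the two-point function the endpoint $x$ is given. For the one-arm function we choose it so that $d(0,x)\geq2r$. We use two tubes, each with an associated cost $\kappa$.

The \emph{wide tube}, used for \eqref{eq:LB1}, has $n=1$ and $\ell=(2+D)r$, and we set $\kappa=s^\nu$. In the one-arm case, $x$ is any vertex with $2r\leq d(0,x)\leq2r+D$. Such a vertex exists because $\G$ is connected and infinite, and balls are finite.

The \emph{thin tube} is used for \eqref{eq:LB2} and \eqref{eq:LB3}. It follows a nearest-neighbor path $(y_0,\dots,y_k)$ from $0$ to $x$ with $k\leq Cr$. For \eqref{eq:LB3}, take a shortest path, so that $k=r$. For \eqref{eq:LB2}, take the first $k=\lceil2C_0r\rceil$ steps of the geodesic in \eqref{geo}, so that $x=y_k$ satisfies $d(0,x)\geq2r$. Set $\kappa=f(s)$ and
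\[
n=\begin{cases}\lceil\sqrt s\,\rceil,&\text{if }\nu=1,\\ \lceil s\rceil,&\text{if }\nu>1,\end{cases}\qquad\ell=\frac{D(k+2r)}n,\qquad x_i=y_{\lfloor ik/n\rfloor}.
\]
Since $a\leq1$, we have $s\leq r$ and $n\leq2r$. Hence $\ell\geq1$ and $d(x_{i-1},x_i)\leq D(k/n+1)\leq\ell$, as \eqref{eq:tube} requires.

Both tubes satisfy $r/n\leq\ell\leq Cr/n$. By \eqref{eq:captube}, $a^2\capa(U)\leq Cs^\nu n^{-\nu}f(n)$. This is at most $Cs^\nu$ for the wide tube. For the thin tube it is $Cs/\log(n\vee2)\leq Cf(s)$ if $\nu=1$, and $Cs^\nu n^{1-\nu}\leq Cs$ if $\nu>1$. In all cases,
\begin{equation}\label{eq:cost}
n+a^2\capa(U)+\log(1+s^\nu)\leq C(1+\kappa).
\end{equation}

\smallskip\noindent\emph{The two-point function.} Take $S=S'=\{x\}$, which has capacity $1/g(x,x)\geq c$. By \eqref{eq:cross} and \eqref{eq:super},
\[
p(0)\geq c\,e^{-Cn}r^{-\nu},\qquad p(-a)\leq Cr^{-\nu}(1+s^\nu).
\]
Hence \eqref{eq:three} and \eqref{eq:cost} give $\tau_a^{\tr}(0,x)\geq p(a)\geq c\,r^{-\nu}e^{-C\kappa}$. On the other hand, Lemma~\ref{L:super} with $a=0$ and $U\uparrow G$ gives $\tau_0^{\tr}(0,x)\leq Cr^{-\nu}$. This proves the second bound in \eqref{eq:LB1}, as well as \eqref{eq:LB3}.

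\smallskip\noindent\emph{The one-arm function.} Take $S=\{y\in U:d(0,y)\geq r\}$ and $S'=B(x,r/n)$. By \eqref{eq:cross} and \eqref{eq:ball},
\begin{equation}\label{eq:p0arm}
p(0)\geq c\,e^{-Cn}(r/n)^{-\nu/2}\geq c\,e^{-Cn}r^{-\nu/2}.
\end{equation}
The wide tube contains $B(0,r+D)$, so for this tube $p(0)=\psi(0,r)$. Thus \eqref{eq:p0arm} shows that $q(r)\geq c$, and therefore $a\leq Cs^{\nu/2}\psi(0,r)$. For either tube, \eqref{eq:UBsuper} now gives
\[
p(-a)\leq\psi(0,r)+Ca\leq C\psi(0,r)(1+s^\nu).
\]
By \eqref{eq:three} and \eqref{eq:cost},
\[
\psi(a,r)\geq p(a)\geq c\,\frac{p(0)^2}{\psi(0,r)}\,e^{-C\kappa}.
\]
For the wide tube this is the first bound in \eqref{eq:LB1}. For the thin tube, insert \eqref{eq:p0arm}, use \eqref{eq:cost} once more, and note that $r^{-\nu}/\psi(0,r)=q(r)^{-2}\psi(0,r)$. This gives \eqref{eq:LB2}.
\end{proof}

\section{Proofs of the two intermediate lemmas}\label{S:lemmas}

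For $U\subset G$, let $g_U=g^{G\setminus U}$ be the Green function of $X$ killed at the time $T=H_{G\setminus U}$. Let $\phi^U$ be the continuous centered Gaussian field with covariance $g_U$. It vanishes on $G\setminus U$, and $\phi^G=\phi$. We use the following two facts.
\begin{itemize}
\item[(L1)] Given $|\phi^U|$, the signs of $\phi^U$ on the components of $\{\phi^U\neq0\}$ are independent and uniform on $\{-1,1\}$.
\item[(L2)] The fields $\phi^U$ and $\phi$ can be coupled so that $|\phi^U|\leq|\phi|$ on $\tU$.
\end{itemize}
Both come from Lupu's cable version \cite[Theorem~1~bis and Proposition~2.1]{Lupu} of Le Jan's isomorphism \cite{LeJan}. For (L2), $\phi^2/2$ is the occupation field of the loop soup of intensity $1/2$ on $\tG$, and by the restriction property \cite[Theorem~6.1]{FR}, $(\phi^U)^2/2$ is the occupation field of those loops which avoid $G\setminus U$.

We also need a classical Gaussian formula. If $Y,Y'$ are jointly Gaussian, centered and non-constant, with correlation $\rho\in[0,1]$, then for all $t,t'\in\R$,
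\begin{equation}\label{eq:arcsin}
\Cov\big(\sgn(Y+t),\sgn(Y'+t')\big)\leq\frac2\pi\arcsin\rho,\quad\text{with equality if }t=t'=0.
\end{equation}
Indeed, for unit variances, Plackett's identity \cite{Plackett} expresses the covariance as $4\int_0^\rho\gamma_u(t,t')\,du$, where $\gamma_u$ is the standard bivariate normal density with correlation $u$, and $\gamma_u(t,t')\leq\gamma_u(0,0)=(2\pi\sqrt{1-u^2})^{-1}$.

\begin{proof}[Proof of Lemma~\ref{L:tube}]
Let $y\in U$, say $y\in B(x_j,L\ell)$. Then $d(x_i,y)\leq L\ell(1+|i-j|)$ for all $i$, so that by \eqref{eq:green} and \eqref{eq:sum},
\[
\sum_{i=0}^ng(x_i,y)\geq c\,\ell^{-\nu}\sum_{k=1}^nk^{-\nu}\geq c\,\ell^{-\nu}\frac n{f(n)}.
\]
Integrate in $y$ against $e_U$. The left-hand side becomes $\sum_ih_U(x_i)=n+1$, and \eqref{eq:captube} follows.

Next, let $B_i=B(x_i,\ell)$ and $m_i=\min_{y\in B_i}g_U(0,y)$. We claim that
\begin{equation}\label{eq:chain}
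m_n\geq e^{-Cn}\ell^{-\nu}.
\end{equation}
If $y\in B_i$ and $z\in B_{i+1}$, then $d(y,z)\leq3\ell$, while $d(w,z)\geq(L-1)\ell$ for all $w\in G\setminus U$. By \eqref{eq:killed} and \eqref{eq:green}, we can fix $L$, depending only on $\nu$ and the constants in \eqref{eq:green}, so that
\begin{equation}\label{eq:local}
g_U(y,z)\geq c(3\ell)^{-\nu}-C((L-1)\ell)^{-\nu}\geq\tfrac c2(3\ell)^{-\nu}\quad\text{for all }y\in B_i,\ z\in B_{i+1}.
\end{equation}
In particular $m_1\geq c\ell^{-\nu}$. Let $1\leq i<n$. Since $\sum_yg_U(\cdot,y)e_{B_i}(y)\leq h_{B_i}\leq1$, the strong Markov property of $X$ at time $H_{B_i}$ gives
\[
m_i\capa(B_i)\leq\sum_yg_U(0,y)e_{B_i}(y)\leq P_0(H_{B_i}<T).
\]
The same property and \eqref{eq:local} give $m_{i+1}\geq c\ell^{-\nu}P_0(H_{B_i}<T)$. By \eqref{eq:ball}, $m_{i+1}\geq c\,m_i$, and \eqref{eq:chain} follows.

Now let $N=\langle e_{S'},\phi^U\rangle$. As $S'\subset B_n$ and $g_U\leq g$,
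\[
\Cov(\phi_0^U,N)\geq m_n\capa(S'),\qquad\Var(N)\leq\capa(S'),\qquad\Var(\phi_0^U)\leq C.
\]
The correlation $\rho$ of $\phi_0^U$ and $N$ is thus at least $c\,m_n\capa(S')^{1/2}$. Let $E$ be the event that the component of $0$ in $\{\phi^U\neq0\}$ meets $S'$. It is determined by $|\phi^U|$. By (L1), on $E^c$ and given $|\phi^U|$, the sign of $\phi_0^U$ is uniform and independent of $N$. Hence, by \eqref{eq:arcsin},
\[
\P(E)\geq\E\big[\sgn(\phi_0^U)\sgn(N)\big]=\frac2\pi\arcsin\rho\geq c\,m_n\capa(S')^{1/2}.
\]
On $E$, some nearest-neighbor path from $0$ to $S'$ has $\phi^U\neq0$ along all of its cables. These cables lie in $\tU$, since $\phi^U$ vanishes on $G\setminus U$. Under the coupling (L2), $\phi$ does not vanish on this path either, so it has constant sign there. By the symmetry of $\phi$, we get $\P(E)\leq2p(0)$. With \eqref{eq:chain}, this proves \eqref{eq:cross}.
\end{proof}

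\begin{proof}[Proof of Lemma~\ref{L:super}]
Let $\sigma_y=\sgn(\phi_y)$, and let $E$ be the event that $0$ and $x$ lie in the same component of $\{\phi\neq0\}$. Given its values on $G$, the field is a Brownian bridge on each cable, so its minimum over a cable is a.s.\ non-zero. Hence $A_0\subset E$ up to a null set.

On $E$ we have $\sigma_0\sigma_x=1$. On $E^c$ we argue as in the proof of Griffiths' first inequality. Write $M_U=\sum_{\mathcal C}\sigma_{\mathcal C}w_{\mathcal C}$, where $\mathcal C$ runs over the finitely many components of $\{\phi\neq0\}$ meeting $U$, $\sigma_{\mathcal C}$ is the sign of $\phi$ on $\mathcal C$, and $w_{\mathcal C}=\langle e_U,|\phi|1_{\mathcal C}\rangle\geq0$. On $E^c$, the components $\mathcal C_0$ and $\mathcal C_x$ of $0$ and $x$ are distinct, and (L1) gives
\[
\E\big[\sigma_0\sigma_xe^{aM_U}\,\big|\,|\phi|\big]=\sinh(aw_{\mathcal C_0})\sinh(aw_{\mathcal C_x})\prod_{\mathcal C\neq\mathcal C_0,\mathcal C_x}\cosh(aw_{\mathcal C})\geq0.
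\]
Using \eqref{eq:CM} twice, we deduce that
\[
p(-a)=\E[1_{A_0}Z_{-a}]\leq\E[1_EZ_{-a}]\leq\E[\sigma_0\sigma_xZ_{-a}]=\E\big[\sgn(\phi_0+a)\sgn(\phi_x+a)\big].
\]
For $y\in G$, one has $\E[\sgn(\phi_y+a)]=\P(|\phi_y|\leq a)\leq Ca$. By \eqref{eq:arcsin}, the covariance of the two signs is at most the correlation of $\phi_0$ and $\phi_x$, which is at most $Cg(0,x)$. This proves \eqref{eq:super}.
\end{proof}

\section{Denouement}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $s=r/\xi$, so that $a^2r^\nu=s^\nu$. The upper bounds in \eqref{eq:main1} and \eqref{eq:main2}, and their versions for $\tau_a^{\tr}$, are \eqref{eq:UBpsi} and \eqref{eq:UBtau}. The lower bound in \eqref{eq:main1} and its version for $\tau_a^{\tr}$ are \eqref{eq:LB1}, and \eqref{eq:main4} is \eqref{eq:LB3}.

It remains to prove \eqref{eq:main3}, where $\nu=1$. If $s\leq1$, then $s=f(s)\log2$ and \eqref{eq:LB1} applies. If $s>1$ and $s\geq(\log\xi)^\varepsilon$, then by \eqref{eq:UB0},
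\[
q(r)^2\leq C\log(r\vee2)\leq C(1+\log s+\log\xi)\leq Cs^{1/\varepsilon}\leq C(\varepsilon)e^{f(s)},
\]
and \eqref{eq:LB2} applies. Finally, if $q$ is bounded, \eqref{eq:LB2} gives \eqref{eq:main3} for all $r\geq1$.
\end{proof}

\begin{Rk}
The following consequences rely on later work, which was not used above. Assume \eqref{G}, \eqref{p0}, $(V_\alpha)$, $d=\dgr$ and $|a|\leq1$.
\begin{enumerate}[label=\arabic*)]
\item The function $q$ is bounded when $\nu<\alpha/2$ by \cite[Theorem~1.1]{DPRone}, and on $\Z^3$, $\Z^4$ and $\Z^5$ by \cite[Theorem~1.1]{CD}. In these cases, Proposition~\ref{P:LB} gives $\psi(a,r)\geq c\,\psi(0,r)e^{-Cf(r/\xi)}$ for all $r\geq1$.
\item For $1\leq\nu<\alpha/2$, the bound $\tau_a^{\tr}(0,x)\leq C\tau_0^{\tr}(0,x)e^{-cf(r/\xi)}$ is proved in \cite[Theorem~1.2]{DPRarm}. Thus \eqref{eq:main4} is sharp in this range, up to the values of the constants. For $\nu>1$, the lower bound given in \cite{DPRarm} has an extra factor $(\log(r/\xi))^{\nu-1}$ in the exponent, which its authors expected to be removable. The bound \eqref{eq:main4} confirms this.
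\end{enumerate}
\end{Rk}

\end{document}
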